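\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\C{{\mathbb C}}
\DeclareMathOperator{\sgn}{sgn}

\title{Positive braid signatures via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give a short proof of Baader's linear lower bound on the Levine-Tristram signatures of positive braids. The argument is linear algebra on the Seifert matrix, treats all $\omega \in S^1 \setminus \{1\}$ at once, and produces an explicit slope.
\end{abstract}

\maketitle

\section{Introduction}

The signature of a non-trivial positive braid link is positive, by a theorem of Rudolph~\cite{R}, whose sign convention we adopt. It even grows linearly with the first Betti number $b_1(\beta)$ of the canonical Seifert surface of the braid~$\beta$. This was discovered by Feller, who obtained the slopes $\frac{1}{100}$ and $\frac{1}{8}$ in~\cite{F1,F2}; Greene and Liechti later reached~$\frac{1}{4}$~\cite{GL}. Baader~\cite{B} proved an asymptotic bound of this kind for the Levine-Tristram signatures~\cite{L,T}, at all transcendental $\omega \in S^1$. Recall that $\sigma_\omega(\beta)$ is the number of positive minus the number of negative eigenvalues of
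$$M_\omega=(1-\omega)V+(1-\bar{\omega})V^T,$$
where $V$ is a Seifert matrix for the closure of~$\beta$. The subject of this note is a direct proof of Baader's theorem, in the following stronger form. As usual, $B_n^+$ is the positive braid monoid on $n$ strands.

\begin{theorem}
\label{linear}
For every $\omega \in S^1 \setminus \{1\}$, there is a constant $c_\omega>0$ with
$$\sigma_\omega(\beta) \geq c_\omega b_1(\beta)-3(n-1)$$
for all $n \geq 2$ and all $\beta \in B_n^+$. In particular, for all $n \geq 2$,
$$\liminf \left\{\frac{\sigma_{\omega}(\beta)}{b_1(\beta)} \;\middle|\; \beta \in B_n^+ \right\}\geq c_\omega.$$
\end{theorem}

The second statement follows from the first, as only finitely many elements of $B_n^+$ have Betti number below a given bound. The constant is given in~\eqref{slope} below. Since $\sigma_\omega \leq b_1$, we also recover Baader's comparison between two signatures, with explicit bounds.

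\begin{corollary}
For all $\omega_1,\omega_2 \in S^1 \setminus \{1\}$ and all $n \geq 2$, the lower and upper limits of $\sigma_{\omega_1}/\sigma_{\omega_2}$ on $B_n^+$ lie between $c_{\omega_1}$ and $1/c_{\omega_2}$.
\end{corollary}

The proof in~\cite{B} cuts a braid into braids with few strands, following Feller. It then relies on the linearity theorem of Gambaudo and Ghys~\cite{GG} for $\text{Re}(\omega)>-\frac{1}{2}$, and on torus link signatures and a case analysis of Garside normal forms for $\text{Re}(\omega)<-\frac{1}{2}$. None of these is needed here. In Section~2, we bound the number of non-positive eigenvalues of a Hermitian matrix that becomes triangular upon adding a semidefinite imaginary part of small rank. In Section~3, we express $M_\omega$ as a sum of two such forms. The slope is then positive because $\sin t<t$.

The argument includes the point $\omega=-1$, where the one in~\cite{B} does not apply, and gives $c_{-1}=1-\frac{4}{\pi} \arctan \frac{2}{\pi} \approx 0.278$. This exceeds~$\frac{1}{4}$, but does not imply the theorem of Greene and Liechti, which has no loss depending on~$n$.

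\section{Krein's determinant and triangular matrices}

In Krein's theory of the spectral shift, eigenvalues are counted by the argument of a perturbation determinant~\cite{K}; see~\cite{GK} for the use of such determinants in the study of triangular operators. We need an elementary instance of this idea, which we prove in full.

For a Hermitian form $H$, let $\nu(H)$ be the number of eigenvalues $\leq 0$. This is the least codimension of a subspace on which $H$ is positive definite. By intersecting subspaces, we see that $\nu$ does not increase under restriction, and that $\nu(H+H') \leq \nu(H)+\nu(H')$.

Given $\lambda>0$ and a real symmetric $\ell \times \ell$ matrix $G$, define a Hermitian matrix $H(\lambda,G)$ by
$$H(\lambda,G)_{uv}=\lambda \delta_{uv}+i \sgn(u-v) G_{uv},$$
where $\sgn(0)=0$.

\begin{proposition}
\label{count}
If $G$ is positive semidefinite of rank at most~$r$, and all its diagonal entries equal~$g$, then
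$$\nu(H(\lambda,\pm G)) \leq \frac{\ell}{\pi} \arctan \frac{g}{\lambda}+\frac{r}{2}.$$
\end{proposition}

\begin{proof}
The two matrices are complex conjugate, so it suffices to treat $H=H(\lambda,G)$. We may assume $H$ is invertible: a slight decrease of $\lambda$ achieves this without changing $\nu(H)$, and the bound is continuous in~$\lambda$. For $s \in [0,1]$, we have
\begin{equation}
\label{det}
\det(H+isG)=\det(H) \prod_j (1+is\mu_j),
\end{equation}
where the $\mu_j$ are the non-zero eigenvalues of $H^{-1}G$. There are at most $r$ of these, and they are real, being also eigenvalues of the Hermitian matrix $G^{1/2}H^{-1}G^{1/2}$. In particular, $H+isG$ is invertible. Its eigenvalues lie in the closed upper half-plane, since $x^*(H+isG)x$ has imaginary part $s\,x^*Gx \geq 0$ for all $x \in \C^\ell$. The sum $A(s)$ of their arguments, taken in $[0,\pi]$, is therefore a continuous argument of the determinant~\eqref{det}. Hence
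$$A(0)=A(1)-\sum_j \arctan \mu_j \leq A(1)+\frac{r\pi}{2}.$$
Now $A(0)=\pi \nu(H)$. On the other hand, $H+iG$ is lower triangular with all diagonal entries equal to $\lambda+ig$, so $A(1)=\ell \arctan(g/\lambda)$.
\end{proof}

\section{Fourier splitting and $\omega \neq 1$}

We now prove Theorem~\ref{linear}. Fix $\beta=\sigma_{k_1} \cdots \sigma_{k_\ell} \in B_n^+$, and write $\omega=e^{2i\phi}$ with $0<\phi<\pi$. Our first task is to bring $M_\omega$ into the shape $H(\lambda,G)$. To this end, we use one coordinate per crossing, as in Palmer's chain level model of the Seifert form~\cite{P}.

The canonical Seifert surface $\Sigma$ consists of $n$ stacked discs and $\ell$ half-twisted bands, the $u$-th of which leads from disc $k_u$ to disc $k_u+1$. It may be disconnected; this is harmless, since connecting it by tubes only adds zero rows and columns to the Seifert matrix. Recording how often a cycle runs through each band identifies $H_1(\Sigma;\C)$ with a subspace $Z \subset \C^\ell$, of dimension $b_1(\beta) \geq \ell-(n-1)$. A basis of $Z$ is given by the \emph{bricks} $e_p-e_q$, where $p<q$ are consecutive occurrences of the same generator. We call $k_p$ the column of the brick.

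The Seifert form on two bricks $x=e_p-e_q$ and $y=e_{p'}-e_{q'}$ is well known (see for example~\cite{C}):
$$V(x,y)=\begin{cases}
\phantom{-}1 & \text{if } x=y,\\
-1 & \text{if } q=p',\\
\phantom{-}1 & \text{if } k_{p'}=k_p+1 \text{ and } p<p'<q<q',\\
-1 & \text{if } k_{p'}=k_p+1 \text{ and } p'<p<q'<q,\\
\phantom{-}0 & \text{otherwise.}
\end{cases}$$
The first two lines are the bidiagonal Seifert matrix of a torus link on two strands. For bricks in adjacent columns, one of the two push-offs separates them by a horizontal plane, so the other one measures their intersection number in the common disc; this gives the next two lines. Other conventions differ by transposing $V$, numbering the columns backwards, or reversing the bricks in every second column, none of which affects~$\sigma_\omega$.

\begin{proposition}
\label{seifert}
Let $S$ be the $\ell \times \ell$ matrix with entries $S_{uv}=-\cos \phi$ if $k_u=k_v$, $S_{uv}=\frac{1}{2}$ if $|k_u-k_v|=1$, and $S_{uv}=0$ otherwise. Then $\sigma_\omega(\beta)$ is the signature of the restriction of $H(\sin \phi,S)$ to~$Z$.
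\end{proposition}

\begin{proof}
On two bricks $x,y$ as above, the skew-symmetric form with matrix $\sgn(u-v)$ takes the value
$$\sgn(p-p')-\sgn(p-q')-\sgn(q-p')+\sgn(q-q').$$
This is $-1$ if $q=p'$, it is $-2$ if $p<p'<q<q'$, and it is $0$ if the intervals $[p,q]$, $[p',q']$ are equal, disjoint or strictly nested. Comparing with the list, we find that the Seifert form is the restriction to $Z$ of the matrix
$$W_{uv}=\tfrac{1}{2} \delta_{uv}+\tfrac{1}{2} \sgn(u-v) \left(\delta_{k_u,k_v}-\delta_{k_u+1,k_v}\right).$$
Since $1-\omega=-2i e^{i\phi} \sin \phi$, we obtain
$$(1-\omega)W_{uv}+(1-\bar{\omega})W_{vu}=2 \sin \phi \cdot e^{-ik_u\phi} \, H(\sin \phi,S)_{uv} \, e^{ik_v\phi}.$$
The factor $2 \sin \phi$ is positive, and the diagonal matrix with entries $e^{ik_u\phi}$ maps $Z$ onto itself, as it rescales each brick.
\end{proof}

Up to normalisation, the entries of $S$ are those of Squier's invariant form for the Burau representation~\cite{S}. That form is definite for $\phi<\frac{\pi}{n}$, the range of Gambaudo and Ghys' linearity theorem, but indefinite in general. We therefore split $S$ into two semidefinite parts. Observe that
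$$\pi S_{uv}=\int_0^\pi (\cos t-\cos \phi) \cos((k_u-k_v)t) \, dt.$$
Cutting the integral at $t=\phi$, where the first factor changes sign, we get $\pi S=P-N$ with
\begin{align*}
P_{uv} & =\int_0^\phi (\cos t-\cos \phi) \cos((k_u-k_v)t) \, dt, \\
N_{uv} & =\int_\phi^\pi (\cos \phi-\cos t) \cos((k_u-k_v)t) \, dt.
\end{align*}
Both $P$ and $N$ are positive semidefinite, because $\cos((k_u-k_v)t)$ is the Gram matrix of the plane vectors $(\cos k_ut,\sin k_ut)$. Both have rank at most $n-1$, because their $u$-th row depends only on~$k_u$. With $\psi=\pi-\phi$, their diagonal entries are
$$P_{uu}=\sin \phi-\phi \cos \phi, \qquad N_{uu}=\sin \psi-\psi \cos \psi.$$
As $\sin \psi=\sin \phi$, we have
$$\pi H(\sin \phi,S)=H(\phi \sin \phi,P)+H(\psi \sin \psi,-N).$$
Proposition~\ref{count}, applied to each summand, yields
$$\nu(H(\sin \phi,S)) \leq \frac{\alpha(\phi)+\alpha(\psi)}{\pi} \, \ell+n-1,$$
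where $\alpha(t)=\arctan\left(\frac{1}{t}-\cot t\right) \geq 0$. For $0<t<\pi$, the inequality $\sin t<t$ gives
$$\frac{1}{t}-\cot t<\frac{1}{\sin t}-\cot t=\tan \frac{t}{2},$$
that is, $\alpha(t)<\frac{t}{2}$. Thus $\alpha(\phi)+\alpha(\psi)<\frac{\pi}{2}$, and the constant
\begin{equation}
\label{slope}
c_\omega=1-\frac{2}{\pi} \bigl(\alpha(\phi)+\alpha(\pi-\phi)\bigr),
\end{equation}
which depends on $\omega$ alone, lies in $(0,1]$. Since $\nu$ does not increase under restriction to~$Z$, Proposition~\ref{seifert} and the inequality $\ell \leq b_1(\beta)+n-1$ imply
\begin{equation*}
\begin{split}
\sigma_\omega(\beta) & \geq b_1(\beta)-2\nu(H(\sin \phi,S)) \\
 & \geq b_1(\beta)-(1-c_\omega)\ell-2(n-1) \\
 & \geq c_\omega b_1(\beta)-3(n-1).
\end{split}
\end{equation*}
This proves Theorem~\ref{linear}. \qed

\end{document}
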